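\documentclass[11pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem*{eg*}{Example}

\begin{document}
\title[$q$-Faulhaber and $q$-Sali\'e coefficients]{The $q$-Faulhaber and
  $q$-Sali\'e Coefficients without Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Guo, Rubey and Zeng proved that the four families of $q$-Faulhaber and
  $q$-Sali\'e polynomials enumerate weighted non-intersecting lattice paths,
  and have nonnegative, symmetric coefficients. We give a short proof that
  treats the four families together and uses neither determinants nor the
  Lindstr\"om--Gessel--Viennot lemma. One elimination step, iterated, produces
  a subtraction-free formula from which all these properties can be read off.
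\end{abstract}
\maketitle

\section{Introduction}
Faulhaber~\cite{Faulhaber} observed in 1631 that sums of odd powers of
$1,2,\dots,n$ are polynomials in $n(n+1)$; see Knuth~\cite{Knuth} for the
history. Alternating sums of even powers have the same property, and their
coefficients are named after Sali\'e. Gessel and Viennot~\cite{GV} interpreted
both sets of coefficients by non-intersecting lattice paths.

Put $r=q^{1/2}$ and $[n]=(1-q^n)/(1-q)$. After special cases had been treated in
\cite{GH,Schlosser,Warnaar}, Guo and Zeng~\cite{GZ} expanded the sums
\[
  S_{m,n}(q)=\sum_{l=1}^{n}\frac{[2l]}{[2]}[l]^{m-1}r^{(m+1)(n-l)},\qquad
  T_{m,n}(q)=\sum_{l=1}^{n}(-1)^{n-l}[l]^{m}r^{m(n-l)}
\]
in terms of
\[
  X_n=\frac{[n][n+1]}{q^n}\qquad\text{and}\qquad
  Y_n=\frac{1-r^{2n+1}}{(1-r)r^n}.
\]
There are four expansions, which we call types $P$, $Q$, $G$ and $H$. To each
type we attach a polynomial $N(z)$ and a sequence $\phi_0,\phi_1,\dots$ as in
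Table~\ref{t:types}.

\begin{table}[h]
\caption{The four types.\label{t:types}}
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|l|}
\hline
type & $N(z)$             & $\phi_0$ & $\phi_j$ for $j\geq1$\\\hline
$P$  & $1$                & $1$      & $[j+1]$\\\hline
$Q$  & $1+rz$             & $1$      & $[j+1]+r[j]=1+r+\dots+r^{2j}$\\\hline
$G$  & $2-(1+q)z$         & $2$      & $1+q^j$\\\hline
$H$  & $(1+rz)(2-(1+q)z)$ & $2$      & $(1+r)(1+r^{2j-1})$\\\hline
\end{tabular}
\end{center}
\end{table}

\begin{thm}\label{thm:main}
  Let $m\geq1$. There are unique polynomials $P_{m,k}$, $Q_{m,k}$, $G_{m,k}$
  and $H_{m,k}$, $0\leq k<m$, such that for all $n\geq1$
  \begin{align}
    \label{eq:p}
    \frac{[2]S_{2m+1,n}(q)}{r^{(2m+2)n}}
    &=\sum_{k=0}^{m-1}\frac{(-1)^kP_{m,k}(q)}{\phi_m\cdots\phi_{m-k}}
      X_n^{m-k+1},\\
    \label{eq:q}
    \frac{[2]S_{2m,n}(q)}{r^{(2m+1)n}}
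    &=\sum_{k=0}^{m-1}\frac{(-1)^kQ_{m,k}(r)}{\phi_m\cdots\phi_{m-k}}
      Y_nX_n^{m-k},\\
    \label{eq:g}
    \frac{T_{2m,n}(q)}{r^{2mn}}
    &=\sum_{k=0}^{m-1}\frac{(-1)^kG_{m,k}(q)}{\phi_m\cdots\phi_{m-k}}
      X_n^{m-k},\\
    \label{eq:h}
    \frac{T_{2m-1,n}(q)}{r^{(2m-1)n}}
    &=\sum_{k=0}^{m-1}\frac{(-1)^kH_{m,k}(r)}{\phi_m\cdots\phi_{m-k}}
      Y_nX_n^{m-k-1}
      +\frac{(-1)^{m+n}H_{m,m-1}(r)}{\phi_m\cdots\phi_1},
  \end{align}
  where in each line $\phi$ is of the corresponding type. These polynomials
  have nonnegative integer coefficients, and the coefficients are symmetric.
\end{thm}

Here the coefficients $c_0,\dots,c_e$ of a polynomial of degree $e$ are called
\emph{symmetric} if $c_i=c_{e-i}$ for all $i$. Equations
\eqref{eq:p}--\eqref{eq:h} are those of \cite[Theorem~1.1]{GRZ}, divided by a
power of $r^n$ and summed in the opposite order. The expansions are due to Guo
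and Zeng. Nonnegativity and symmetry are due to Rubey~\cite{Rubey} in type $P$
and to Guo, Rubey and Zeng~\cite{GRZ} in general (the proof of symmetry in type
$H$ is omitted there). They were deduced from lattice path models, which we
recall in Theorem~\ref{thm:paths}.

The proofs in \cite{GRZ,Rubey}, the only ones known to us, follow Gessel and
Viennot. In \cite{GRZ} the expansions of \cite{GZ} are used to identify the
inverses of four triangular matrices, with an extra limiting argument in type
$H$. The entries of the inverses are written as determinants, which in types
$G$ and $H$ are split into $2^k$ further determinants. Finally the
Lindstr\"om--Gessel--Viennot lemma removes the signs.

We prove Theorems~\ref{thm:main} and~\ref{thm:paths} from scratch, and replace
all of these steps by Lemma~\ref{lem:elim}, in which no cancellation is left to
be performed. What we retain from \cite{GRZ} is the factorization
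\eqref{eq:factor} and the telescoping identities \eqref{eq:tele}. They
correspond to Lemmas~2.1 and~2.2 of that paper and are rederived below.

\section{Inversion by elimination}
Fix one of the four types, let $x$ be an indeterminate, and put
$D(z)=(1-z)(1-qz)$. Since $1/D(z)=\sum_j[j+1]z^j$ and
$2-(1+q)z=(1-z)+(1-qz)$, Table~\ref{t:types} amounts to the first of the
equations
\begin{equation}\label{eq:gf}
  \sum_{j\geq0}\phi_jz^j=\frac{N(z)}{D(z)},\qquad
  \sum_{j\geq0}a_jz^j=\frac{N(z)}{D(z)-z^2/x}.
\end{equation}
The second defines $a_0,a_1,\dots$. The second series is equal to the first
plus $z^2/(xD(z))$ times itself, so that
\begin{equation}\label{eq:rec}
  a_i=\phi_i+\frac1x\sum_{j=0}^{i-2}[i-j-1]\,a_j .
\end{equation}
For $0\leq i<d$ and $0\leq j<d-1$ define
\begin{equation}\label{eq:K}
  K_d(i,j)=q^{M-j-1}[d-M]\,\phi_\mu,\qquad
  \mu=\min(i,j+1),\quad M=\max(i,j+1).
\end{equation}

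\begin{lem}\label{lem:elim}
  For $0\leq i<d$,
  \[
    \phi_d\,a_i=\phi_i\,a_d-\frac1x\sum_{j=0}^{d-2}K_d(i,j)\,a_j .
  \]
\end{lem}
\begin{proof}
  Insert \eqref{eq:rec} twice into $x(\phi_ia_d-\phi_da_i)$. The terms
  $\phi_i\phi_d$ cancel. With $s=j+1$, the coefficient of $a_j$ is
  $\phi_i[d-s]=K_d(i,j)$ if $i\leq s$, and $\phi_i[d-s]-\phi_d[i-s]$ if $i>s$.
  It remains to see that
  \[
    \phi_i[d-s]-\phi_d[i-s]=q^{i-s}[d-i]\,\phi_s\qquad(1\leq s<i<d).
  \]
  In every type, $(\phi_j)_{j\geq1}$ is a linear combination of the sequences
  $(1)$ and $(q^j)$. For these two sequences the claim reduces to
  $[d-s]-[i-s]=q^{i-s}[d-i]$ and $[d-s]-q^{d-i}[i-s]=[d-i]$, which are clear.
\end{proof}

Let $C_{m,0}=1$, and for $1\leq k<m$ let
\begin{equation}\label{eq:C}
  C_{m,k}=\sum_{\substack{j_0,\dots,j_{k-1}\\ 0\leq j_t<m-k+t}}
  \phi_{j_0}\left(\prod_{t=1}^{k-1}K_{m-k+t}(j_t,j_{t-1})\right)[m-1-j_{k-1}].
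\end{equation}
We shall see that $C_{m,k}$ is $P_{m,k}(q)$, $Q_{m,k}(r)$, $G_{m,k}(q)$ or
$H_{m,k}(r)$, according to the type.

\begin{thm}\label{thm:inv}
  For $m\geq1$,
  \begin{equation}\label{eq:inv}
    x^m=\sum_{k=0}^{m-1}\frac{(-1)^kC_{m,k}}{\phi_m\cdots\phi_{m-k}}\,
    x^{m-k}a_{m-k}.
  \end{equation}
\end{thm}
\begin{proof}
  The case $i=m$ of \eqref{eq:rec} reads
  \[
    1=\frac{a_m}{\phi_m}-\frac1{x\phi_m}\sum_{j=0}^{m-2}[m-1-j]\,a_j .
  \]
  Rewrite each $a_j$ in the sum by Lemma~\ref{lem:elim} with $d=m-1$. Keep the
  resulting multiples of $a_{m-1}$, rewrite the other new terms by the lemma
  with $d=m-2$, and so on. The process stops at $d=1$, where the sum in the
  lemma is empty. For $k\geq1$, a kept multiple of $a_{m-k}$ arises from an
  index $j_{k-1}$ in the sum above, then indices $j_{k-2},\dots,j_0$ in the
  lemma for $d=m-1,\dots,m-k+1$, and finally the term $\phi_{j_0}a_{m-k}$ for
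  $d=m-k$. The total coefficient is therefore
  $(-x)^{-k}C_{m,k}/(\phi_m\cdots\phi_{m-k})$. Multiply by $x^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  \emph{The expansions.} Let $l\geq1$ and specialize $x=y^2$, where
  $y=[l]/r^l$. Then $X_l=x+[l]$ and $X_{l-1}=qx-[l]$, whence
  \begin{gather*}
    X_l+X_{l-1}=(1+q)x,\qquad X_lX_{l-1}=qx^2-x,\qquad
    X_l-X_{l-1}=[2l]q^{-l},\\
    X_l+rx=yY_l,\qquad X_{l-1}+rx=yY_{l-1}.
  \end{gather*}
  By the first two relations, \eqref{eq:gf} becomes
  \begin{equation}\label{eq:factor}
    \sum_{j\geq0}x^ja_jz^j=\frac{N(xz)}{(1-X_lz)(1-X_{l-1}z)}.
  \end{equation}
  Partial fractions give the first and third of the following identities for
  $j\geq0$. The additional factor $1+rxz$ in types $Q$ and $H$ replaces each
  power $X^e$ by $(X+rx)X^{e-1}$, which gives the other two for $j\geq1$:
  \begin{equation}\label{eq:tele}
  \begin{aligned}
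    P&:& [2l]q^{-l}\cdot x^ja_j&=X_l^{j+1}-X_{l-1}^{j+1},\\
    Q&:& [2l]q^{-l}y^{-1}\cdot x^ja_j&=Y_lX_l^{j}-Y_{l-1}X_{l-1}^{j},\\
    G&:& 1\cdot x^ja_j&=X_l^{j}+X_{l-1}^{j},\\
    H&:& y^{-1}\cdot x^ja_j&=Y_lX_l^{j-1}+Y_{l-1}X_{l-1}^{j-1}.
  \end{aligned}
  \end{equation}
  Multiply \eqref{eq:inv} by the factor in front of $x^ja_j$, and also by
  $(-1)^{n-l}$ in types $G$ and $H$, and sum over $l=1,\dots,n$. On the left we
  get the left-hand sides of \eqref{eq:p}--\eqref{eq:h}. On the right the sums
  telescope. Since $X_0=0$ and $Y_0=1$, the lower end contributes only in type
  $H$ with $j=1$, where the telescoped sum is $Y_n-(-1)^n$. This proves
  \eqref{eq:p}--\eqref{eq:h} with the coefficients $C_{m,k}$.

  \emph{Uniqueness.} The expressions $X_n^j$ and $Y_nX_n^j$, $j\geq0$, are
  Laurent polynomials in $r^n$ of degrees $2j$ and $2j+1$. Hence they are
  linearly independent over $\mathbb Q(r)$ as functions of even $n$.

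  \emph{Nonnegativity.} Every factor in \eqref{eq:C} is a polynomial with
  nonnegative integer coefficients, in $q$ for types $P$ and $G$ and in $r$ for
  types $Q$ and $H$.

  \emph{Symmetry.} Let $k\geq1$. Say that $f$ has \emph{index} $e$ if the
  substitution $r\mapsto1/r$ sends $f$ to $q^{-e}f$. Indices add under
  multiplication, and $\phi_j$, $[s]$, $q^s$ have indices $j$, $s-1$, $2s$. As
  $\mu+M=i+j+1$, the index of $K_d(i,j)$ is $d-2+i-j$. The $j_t$ thus cancel,
  and every term of \eqref{eq:C} has the same index
  $\sum_{d=m-k+1}^m(d-2)$. The term with all $j_t=0$ does not vanish at $r=0$.
  So this index is the degree of $C_{m,k}$ in $q$, and the coefficients are
  symmetric.
\end{proof}

The formula gives slightly more in type $P$.

\begin{cor}\label{cor:unimodal}
  The polynomials $P_{m,k}$ are unimodal.
\end{cor}
\begin{proof}
  A product of symmetric unimodal polynomials with nonnegative coefficients is
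  symmetric and unimodal \cite[Proposition~1]{StanleyLC}. In type $P$ each term
  of \eqref{eq:C} is a power of $q$ times a product of $q$-integers, and all
  terms have the same centre of symmetry.
\end{proof}

\begin{rmk}
  For $1\leq i\leq j$, the coefficient of $x^i$ in the polynomial $x^ja_j$ is,
  by \eqref{eq:gf}, that of $z^{2i-j}$ in $N(z)/D(z)^{j-i+1}$. These are the
  entries of the four triangular matrices of \cite[Theorem~2.3]{GRZ}, apart
  from a trivial row and column numbered $0$ in type $P$. Comparing
  coefficients of $x$ in \eqref{eq:inv} therefore proves that theorem too.
\end{rmk}

\section{Lattice path interpretations}
For $0\leq t<k<m$ put $u_t=(2t,-2t)$ and
\[
  v_t=\begin{cases}
    (2t+3,\,m-k-t-1)&\text{in types $P$ and $Q$,}\\
    (2t+2,\,m-k-t-1)&\text{in types $G$ and $H$.}
  \end{cases}
\]
A \emph{family} consists of paths $L_0,\dots,L_{k-1}$ with unit east and north
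steps, no two having a common point, where $L_t$ runs from $u_t$ to $v_t$.
\emph{Column} $c$ is the vertical line with abscissa $c$. The weight of a family
is the product of the weights of its steps, and a step has weight $1$ unless
stated otherwise. The next result is Theorems~3.2 and~3.6 of \cite{GRZ}, whose
variable $q$ is our $r$ in parts (ii) and (iv).

\begin{thm}\label{thm:paths}
  Let $1\leq k<m$.
  \begin{enumerate}
  \item[(i)] $P_{m,k}(q)$ is the total weight of all families, when north steps
    in even columns have weight $q$.
  \item[(ii)] $Q_{m,k}(r)$ is obtained as in {\rm(i)}, after adding $r$ to the
    weight of each north step that leaves one of the points $u_t$.
  \item[(iii)] $G_{m,k}(q)$ is the total weight of all families, summed over
    all $I\subseteq\{0,\dots,k-1\}$, when north steps have weight $q$ in the
    columns $2t-1$ with $t\in I$ and in the columns $2t$ with $t\notin I$
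    {\rm(}including $t=k${\rm)}.
  \item[(iv)] $H_{m,k}(r)$ is obtained as in {\rm(iii)}, after adding $r$ to
    the weight of each north step that leaves one of the points $u_t$.
  \end{enumerate}
\end{thm}
\begin{proof}
  For $0\leq t\leq k$, let \emph{strip} $t$ consist of the columns $2t,2t+1$ in
  types $P$ and $Q$, and of the columns $2t-1,2t$ in types $G$ and $H$. The path
  $L_t$ starts in strip $t$, ends in the right column of strip $t+1$, and has
  $m-k+t-1$ north steps. Let $j_t$ be the number of these in strip $t$, so that
  $0\leq j_t<m-k+t$. Once the $j_t$ are fixed, the choices in different strips
  are independent, including the choice whether $t\in I$. We show that the
  strips contribute the $k+1$ factors of the corresponding term of
  \eqref{eq:C}.

  \emph{Strip $0$.} In types $P$ and $Q$, let $w_g$ be the weight of a run of
  $g$ north steps from a point $u_t$. Thus $w_g=q^g$, except that
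  $w_g=q^g+rq^{g-1}$ in type $Q$ when $g>0$. In types $G$ and $H$, let the
  weight of such a run be $w'_g$ if $t\in I$ and $w''_g$ if not. Thus
  $(w'_g,w''_g)=(1,q^g)$, except that $(w'_g,w''_g)=(1+r,\,q^g+rq^{g-1})$ in
  type $H$ when $g>0$. By Table~\ref{t:types} we have, respectively,
  \[
    w_0+\dots+w_g=\phi_g\qquad\text{and}\qquad w'_g+w''_g=\phi_g .
  \]
  Hence strip $0$, which meets only $L_0$, contributes $\phi_{j_0}$.

  \emph{Strip $t$, for $0<t<k$.} Write $d=m-k+t$, $i=j_t$ and $j=j_{t-1}$, take
  $\mu$ and $M$ from \eqref{eq:K}, and measure heights from $u_t$. The path
  $L_{t-1}$ enters the strip at height $j+2$, crosses to the right column at
  some height $h\geq j+2$, and ends at height $d$. The path $L_t$ leaves the
  right column at height $i<d$, so the two paths are disjoint in that column if
  and only if $h>i$. Thus $h$ ranges over $M<h\leq d$.

  In types $P$ and $Q$, the path $L_t$ crosses to the right column at a height
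  $g\leq i$, and avoids $L_{t-1}$ in the left column if and only if $g\leq j+1$.
  The strip contributes
  \[
    \sum_{h=M+1}^{d}q^{h-j-2}\sum_{g=0}^{\mu}w_g
    =q^{M-j-1}[d-M]\,\phi_\mu=K_d(i,j).
  \]
  In types $G$ and $H$, the path $L_t$ starts in the right column, and the
  strip contributes
  \[
    \sum_{h=M+1}^{d}\bigl(q^{h-j-2}w'_i+q^{d-h}w''_i\bigr)
    =[d-M]\bigl(q^{M-j-1}w'_i+w''_i\bigr).
  \]
  Now $i=\mu+(M-j-1)$, and $\mu=0$ only if $i=0$. Hence $w'_i=w'_\mu$ and
  $w''_i=q^{M-j-1}w''_\mu$, and we again obtain $K_d(i,j)$.

  \emph{Strip $k$.} The remaining $m-2-j_{k-1}$ north steps of $L_{k-1}$ are
  divided freely between a column of weight $q$ and a column of weight $1$.
  This contributes $[m-1-j_{k-1}]$.
\end{proof}

\begin{eg*}
  For $m=4$ and $k=2$, formula \eqref{eq:C} is
  \[
    C_{4,2}=\begin{pmatrix}[3]&[2]&1\end{pmatrix}
    \begin{pmatrix}[2]\phi_0&\phi_0\\{}[2]\phi_1&\phi_1\\q\phi_1&\phi_2\end{pmatrix}
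    \begin{pmatrix}\phi_0\\\phi_1\end{pmatrix}.
  \]
  The four rows of Table~\ref{t:types} give
  \begin{align*}
    P_{4,2}(q)&=(1+q)(5+8q+5q^2),\\
    Q_{4,2}(r)&=(1+r+r^2)(5+r+9r^2+r^3+5r^4),\\
    G_{4,2}(q)&=10+24q+24q^2+10q^3,\\
    H_{4,2}(r)&=10+15r+30r^2+26r^3+30r^4+15r^5+10r^6,
  \end{align*}
  in agreement with the tables in \cite{GRZ,GZ}.
\end{eg*}

\section{Open problems}
Guo, Rubey and Zeng suggested that $P_{m,k}$ and $G_{m,k}$ are log-concave.
Corollary~\ref{cor:unimodal} is a step in this direction, but we have not
proved log-concavity in either case. In type $G$ the factors $1+q^j$ prevent us
from obtaining even unimodality term by term. Can the terms of \eqref{eq:C} be
grouped so as to overcome this?

\section{Epilogue}
Lemma~\ref{lem:elim} comes from the recurrence
\[
  a_{j+2}-(1+q)a_{j+1}+qa_j=a_j/x\qquad(j\geq1).
\]
Solving it forwards gives the triangular matrices of \cite{GRZ}, which must then
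be inverted. We instead regard $a_d$ as known and solve a boundary value
problem. The kernel $K_d$ is the Green's function of that problem. Its shape, a
function of the smaller index times a function of the larger, is the classical
one for the inverse of a tridiagonal matrix; see Gantmacher and
Krein~\cite{GK}. Section~3 is an instance of the transfer-matrix method
\cite[Section~4.7]{StanleyEC}. In a related spirit, Cigler~\cite{Cigler}
derived the $q$-Seidel triangle of Zeng and Zhou~\cite{ZZ}, a positive
recurrence for $q$-Genocchi numbers, from the three-term recurrence of the
$q$-Fibonacci polynomials.

\end{document}
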